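\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathrm{E}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\ff}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\allowdisplaybreaks
\title[Fluctuations of long words]
{Second Order Freeness and Fluctuations of\\ Long Words in Unitary Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mingo, \'Sniady and Speicher proved that Haar unitary $N\times N$ matrices
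are asymptotically free of second order from an independent ensemble. Their
theorem concerns words of fixed length. We determine how fast the length $L$
may grow with $N$. For an independent ensemble of contractions, the relations
of second order freeness hold with error $O(L^2/N)$. For words in the unitary
matrices alone, the normalized fluctuations remain independent Gaussians
whenever $L=o(N)$, whatever the words are. Both ranges, $o(\sqrt N)$ and
$o(N)$, are optimal. We also obtain a central limit theorem for the
eigenvalues of any fixed word on every mesoscopic scale.
\end{abstract}
\maketitle

\section{Introduction}

Second order freeness describes the large $N$ fluctuations of traces of random
matrices. The main theorem of Mingo, \'Sniady and Speicher \cite{MSS} says
that Haar unitary matrices and an independent ensemble with a second order
limit distribution are asymptotically free of second order. Traces of
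cyclically alternating centered words therefore become Gaussian, and their
covariance is a sum over the rotations of one word against the other. For
words in the unitary matrices alone this extends the theorem of Diaconis and
Shahshahani \cite{DS} to several matrices, a result also due to
R\u{a}dulescu \cite{Rad}.

In these theorems the words are fixed. For the powers of a single Haar unitary
matrix much more is known: the Gaussian behaviour persists for exponents of
size $o(N)$ \cite{DS,DE}, and there are strong quantitative versions
\cite{DSt,JL}. For several matrices, the $1/N$ expansion of a fixed word is
well understood \cite{Col,GN,MP}. The uniform Weingarten estimates of Collins
and Matsumoto \cite{CM} apply to lengths up to order $N^{4/7}$, but control
only the individual terms of a large signed sum. Bounds that are polynomial in
the length $L$ were obtained by Parraud \cite{Par}, by Chen, Garza-Vargas and
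van Handel \cite{CGH}, and, for products of traces, by Collins and Nagatsu
\cite{CN}. The bounds of \cite{CN} concern normalized traces and cost about
$L^2$ for each power of $1/N$; for a third cumulant of unnormalized traces
this gives about $L^8/N$. Closest to our subject is recent work of Davis
\cite{Dav}, which gives a Gaussian approximation for collections of short
words in Haar unitaries whose number and lengths grow with $N$, and finds the
law of the largest trace. We keep the number of words fixed and do not recover
those results on growing collections.

Our aim is to find the exact range of lengths in which the results of
\cite{MSS} hold. We show in Theorem \ref{thm:free} that, for centered words of
total length $L$ in Haar unitaries and an independent ensemble of
contractions, every cumulant of traces is within $O(L^2/N)$ of the value
prescribed by second order freeness. Thus \emph{second order freeness holds
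for words of length $o(\sqrt N)$}. It fails at lengths of order $\sqrt N$,
already for one Haar unitary and one constant matrix.

For words in the unitary matrices alone we prove sharper cumulant bounds,
valid for $L\le cN$ (Theorem \ref{thm:group}). These have two consequences.

\smallskip\noindent\P\ 
The theorem of Diaconis and Shahshahani holds for \emph{all} words of length
$o(N)$. If $d(w)$ is the largest integer such that $w$ is a $d(w)$-th power,
then the variables $\Tr w/\sqrt{d(w)}$, for words distinct up to conjugation
and inversion, converge to independent standard complex Gaussians. This fails
at length $\delta N$, however small $\delta>0$ is.

\smallskip\noindent\P\ 
The eigenvalues of any fixed nontrivial word satisfy a central limit theorem,
for band-limited test functions, on every scale between $1/N$ and $1$. For a
single Haar matrix this is due to Soshnikov \cite{Sos}; compare \cite{BSX} for
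free sums.

\smallskip
We work with the Schwinger--Dyson equations for cumulants \cite{CGM,GN}.
Hastings \cite{Has} iterated such equations for words of growing length, and
Chatterjee \cite{Cha} controlled a similar iteration by Catalan numbers. What
we add are estimates that lose no power of $L$. They rest on a weight which
controls the repeated centering of products of matrices, and on bounds for
cumulants summed along a geodesic of the free group.

Section 2 contains the notation, the Schwinger--Dyson recursion, and some
facts on powers in free groups. Section 3 treats a general independent
ensemble, and Section 4 treats words in the unitary matrices alone. Section 5
shows that both ranges are optimal.

\section{Preliminaries}

Throughout, $U_1,\dots,U_r$ are independent Haar unitary $N\times N$ matrices.
We write $\tr=N^{-1}\Tr$, $\|D\|$ for the operator norm, and
$\|D\|_2=\tr(D^*D)^{1/2}$. The joint classical cumulant of $Y_1,\dots,Y_k$ is
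$\kk(Y_1,\dots,Y_k)$. Unless stated otherwise, $C$ and $c$ are positive
absolute constants which may change from line to line, and $C_k$ depends only
on $k$.

\subsection{Words}
Let $\FF$ be the free group on $u_1,\dots,u_r$. The elements $u_a^{\pm1}$ are
the \emph{letters}. A \emph{word} of length $|z|=n\ge0$ is an expression
\[
z=D_0\ell_1D_1\cdots\ell_nD_n
\]
with letters $\ell_i$ and \emph{coefficients} $D_i\in M_N(\CC)$. It defines an
element of $M_N(\CC)*\CC\FF$. We denote the free product trace on this algebra
by $\tau$ and put $\|z\|_2=\tau(z^*z)^{1/2}$. Substituting $U_a$ for $u_a$
gives a random matrix, whose trace we write as $\Tr z$.

The word is \emph{reduced} if $\tr D_i=0$ whenever $1\le i<n$ and
$\ell_{i+1}=\ell_i^{-1}$. It is a \emph{loop} if $n\ge1$, $D_0=1$, and the
same condition holds for $1\le i\le n$, where $\ell_{n+1}=\ell_1$. Up to
rotation, the cyclically alternating products of centered matrices and nonzero
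powers of the $u_a$ considered in \cite{MSS} are loops.

For reduced words $f=D_0\ell_1\cdots\ell_nD_n$ and
$g=E_m\ell_m'\cdots\ell_1'E_0$, freeness gives the usual formula
\begin{equation}\label{eq:orth}
\tau(fg)=\delta_{nm}\prod_{i=1}^n\mathbf 1[\ell_i'=\ell_i^{-1}]\,
\prod_{i=0}^n\tr(D_iE_i).
\end{equation}
In particular $\|f\|_2=\prod_i\|D_i\|_2$, reduced words of different lengths
are orthogonal, and $\tau(f)=0$ if $n\ge1$.

A \emph{place} of $z$ is one of its ends, or a position immediately before or
after a letter. A place gives a factorization $z=xy$ into a \emph{prefix} and
a \emph{suffix}, where a missing end coefficient is taken to be $1$. It also
gives a \emph{rotation} $\tilde z=yx$. For a letter $u$, the \emph{$u$-cuts}
are the places immediately before a letter $u$, which have sign $+$, and the
places immediately after a letter $u^{-1}$, which have sign $-$.

\subsection{Reduction}\label{sec:red}
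Let $f,g$ be reduced words. Let $a_0,a_1,\dots$ be the coefficients of $f$
read from the right, and $b_0,b_1,\dots$ those of $g$ read from the left. Let
$p$ be maximal such that, for all $i\le p$, the $i$-th letter of $f$ from the
right is inverse to the $i$-th letter of $g$ from the left. Put
\[
t_i=\tr(a_ib_i),\qquad c_i=a_ib_i-t_i\quad(i<p),\qquad c_p=a_pb_p .
\]
Centering repeatedly at the junction gives
\begin{equation}\label{eq:red}
fg=\sum_{i=0}^p t_0\cdots t_{i-1}\,z_i .
\end{equation}
Here $z_i$ is obtained by deleting everything between $a_i$ and $b_i$ and
replacing $a_ib_i$ by $c_i$. The $z_i$ are reduced and have distinct lengths.

The same procedure applies to the two ends of a single reduced word $f$, with
the restriction $p\le|f|/2$. It expresses $f$, modulo commutators, as the
right side of \eqref{eq:red}, where the $z_i$ are now loops. The only
exception is that $z_p\in M_N(\CC)$ when $2p=|f|$, and we then omit this term.
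We call this the \emph{cyclic reduction} of $f$.

\subsection{The Schwinger--Dyson recursion}
For words $z,z_1,\dots,z_k$ put
\[
X(z)=\Tr z-N\tau(z),\qquad
\kappa(z_1,\dots,z_k)=\kk\big(X(z_1),\dots,X(z_k)\big).
\]
The map $X$ is linear and vanishes on commutators and on $M_N(\CC)$.

Suppose that the total length is at most $L\le N$. Replace every coefficient
$D$ by $D\otimes1_m$ and use Haar matrices of size $mN$. By the Weingarten
formula \cite{CS}, the resulting cumulant is a rational function of $mN$ whose
poles are integers of modulus less than $L$. As $m\to\infty$ it tends to $0$
for $k=1$ \cite{Col}. By the main theorem of \cite{MSS}, applied to
$U_1,\dots,U_r$ in turn, it converges for $k=2$ and tends to $0$ for $k\ge3$.
Expanding at infinity and putting $m=1$, we get a convergent series
\begin{equation}\label{eq:series}
\kappa(z_1,\dots,z_k)=\sum_{h\ge0}N^{-h}\kappa^{(h)}(z_1,\dots,z_k),
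\end{equation}
where $\kappa^{(0)}=0$ unless $k=2$. We write
$\ff(z_1,z_2)=\kappa^{(0)}(z_1,z_2)$.

The following is a form of the equations in \cite{CGM,GN}.

\begin{lemma}\label{lem:SD}
Let $w$ be a loop with first letter $u$ and let $I$ be a tuple of words. For
$h\ge0$,
\begin{align}\label{eq:SD}
-\kappa^{(h+1)}(w,I)={}&\sum_{w=xy}\pm\,\kappa^{(h)}(x,y,I)\\
&+\sum_{w=xy}\ \sum_{\substack{I_1\sqcup I_2=I\\ h_1+h_2=h}}
\pm\,\kappa^{(h_1)}(x,I_1)\,\kappa^{(h_2)}(y,I_2)\notag\\
&+\sum_{v\in I}\sum_{\tilde v}\pm\,\kappa^{(h)}(w\tilde v,I\setminus v).\notag
\end{align}
The first two sums run over the $u$-cuts of $w$ other than the one before its
first letter, $\tilde v$ runs over the rotations of $v$ at its $u$-cuts, and
each sign is that of the cut. Moreover, for every word $z$,
\begin{equation}\label{eq:cov}
\ff(w,z)=-\sum_{\tilde z}\pm\,\tau(w\tilde z).
\end{equation}
\end{lemma}

\begin{proof}
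Let $U$ be the Haar matrix substituted for $u$, and let $\partial_Y$ be the
derivation with $\partial_YU=YU$ and $\partial_YU^{-1}=-U^{-1}Y$. Invariance
gives $\EE\,\partial_YF=0$ for polynomial $F$ and skew-Hermitian $Y$, hence by
linearity for all $Y$. Take for $Y$ the matrix unit $e_{ab}$, take
$F=w_{ab}\Psi$ with $\Psi=\exp\sum_{v\in I}s_vX(v)$, and sum over $a,b$. This
gives
\[
\EE\Big[\Big(N\Tr w+\sum_{w=xy}\pm\Tr x\,\Tr y
+\sum_{v\in I}s_v\sum_{\tilde v}\pm\Tr(w\tilde v)\Big)\Psi\Big]=0 .
\]
We have $\tau(w)=\tau(x)=\tau(y)=0$, since each of these words is either
reduced of positive length or a traceless coefficient. Divide by $\EE\Psi$ and
take the coefficient of $\prod_vs_v$. We obtain an identity for
$-N\kappa(w,I)$ with the three sums of \eqref{eq:SD}, and with the additional
term $N\sum\pm\tau(w\tilde v)$ when $I=(v)$. It holds in all dimensions $mN$,
so we may compare coefficients.
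\end{proof}

We call the three sums in \eqref{eq:SD} the \emph{split}, \emph{product} and
\emph{merge} terms. None of them increases the total length. By cyclic
reduction and induction on $h$,
\begin{equation}\label{eq:van}
\kappa^{(h)}(z_1,\dots,z_k)=0\quad\text{unless $h\ge k-2$ and
$h\equiv k \pmod 2$.}
\end{equation}
For loops $w=\ell_1D_1\cdots\ell_nD_n$ and $v=\ell_1'E_1\cdots\ell_m'E_m$,
equations \eqref{eq:cov} and \eqref{eq:orth} give the covariance of second
order freeness, with indices modulo $n$:
\begin{equation}\label{eq:spoke}
\ff(w,v)=\delta_{nm}\sum_{t=1}^n\prod_{i=1}^n
\mathbf 1[\ell'_{t+1-i}=\ell_i^{-1}]\,\tr(D_iE_{t-i}).
\end{equation}

We shall twice use the following bound for the recursion.

\begin{lemma}\label{lem:num}
Let $a(k,h)\ge0$ satisfy $a(0,h)=0$, $a(2,0)\le C_0$, $a(k,0)=0$ for $k\ne2$,
and, for $k\ge1$ and $h\ge0$,
\begin{multline}\label{eq:num}
a(k,h+1)\le C_0\Big(\frac{a(k+1,h)}k+a(k-1,h)\\
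+\sum_{p=0}^{k-1}\binom{k-1}p\sum_{h_1+h_2=h}a(p+1,h_1)\,a(k-p,h_2)\Big).
\end{multline}
Then $a(k,h)\le(k-1)!\,C^{h+1}$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
The numbers $b_h=\sum_{k\ge1}a(k,h)/(k-1)!$ satisfy $b_0\le C_0$ and
$b_{h+1}\le C_0(2b_h+\sum_{h_1+h_2=h}b_{h_1}b_{h_2})$. They are therefore
bounded by the Taylor coefficients of the solution of $b=C_0+C_0t(2b+b^2)$
which is analytic at $t=0$.
\end{proof}

\subsection{Powers in the free group}
Elements of $\FF$ are regarded as reduced words with all coefficients equal to
$1$. Each $z\neq1$ can be written as $gz'g^{-1}$ without cancellation and with
$z'$ cyclically reduced. We call $z'$ the \emph{core} and put $|z|_c=|z'|$.
The \emph{exponent} $d(z)\le|z|_c$ is the largest $d$ such that $z$ is a
$d$-th power, and $z$ is a \emph{proper power} if $d(z)\ge2$. We put $d(1)=1$.
No $z\ne1$ is conjugate to $z^{-1}$. For $z,v\ne1$, formula \eqref{eq:spoke}
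says that $\ff(z,v)=d(v)$ if $z$ is conjugate to $v^{-1}$, and $\ff(z,v)=0$
otherwise.

We use three known results.
\begin{itemize}
\item If $x^l=y^mz^n$ in $\FF$ with $l,m,n\ge2$, then $x,y,z$ commute
(Lyndon and Sch\"utzenberger \cite{LS}).
\item A string with periods $p,q$ and length at least $p+q$ has period
$\gcd(p,q)$ (Fine and Wilf \cite{FW}).
\item A \emph{run} in a string is an interval whose length is at least twice
its least period, and which cannot be extended on either side with that
period. Its exponent is its length divided by that period. In a string of
length $m$, the exponents of the runs sum to at most $3m$ (Bannai et al.\
\cite{Runs}).
\end{itemize}

\begin{lemma}\label{lem:pow}
1) If $b,g\in\FF$ do not commute, then $b^eg$ is a proper power for at most
two integers $e$.

2) Let $w\in\FF$ be cyclically reduced with first letter $u$. Among the
positive $u$-cuts $w=xy$ for which $x$ does not commute with $w$, at most four
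have $\min(d(x),d(y))\ge4$.

3) For such $w$ and any $m$, the sum of $d(x)$ over the negative $u$-cuts with
$|x|\le m$ is at most $4m$. The same holds with $y$ in place of $x$.
\end{lemma}

\begin{proof}
1) If $b^eg$ and $b^{e'}g$ are proper powers and $e-e'\ge2$, apply the theorem
of Lyndon and Sch\"utzenberger to $b^eg=b^{e-e'}(b^{e'}g)$. It shows that $b$
and $g$ commute.

2) At a positive cut, $x$ and $y$ are cyclically reduced. Consider the cuts in
question with $|x|\ge|w|/2$, and write $x=b^{d(x)}$, so that $|b|\le|w|/4$. By
the theorem of Fine and Wilf, $b$ is the same for all of them. Since
$y=b^{-d(x)}w$, there are at most two by 1). The case $|y|\ge|w|/2$ is
symmetric.

3) In the reduced word $wu$, the core of $x$ lies between two mutually inverse
letters, and so does the core of $y$. Suppose that such a core is $b^d$, with
$d\ge2$ its exponent. If the next letter were the first letter of $b$, then
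the preceding letter would cancel against the core. So the period does not
extend to the right, and likewise not to the left. The core is thus a run of
exponent $d$ in the prefix, or suffix, of $w$ of length $m$. Different cuts
give cores with different midpoints. The proper powers therefore contribute at
most $3m$, and the other cuts at most $m$.
\end{proof}

\section{Asymptotic second order freeness for long words}

Fix $L\ge1$. In this section all words have length at most $L$, and we discard
words with a zero coefficient. The reduction \eqref{eq:red} can have about $L$
terms. We introduce a weight for which it costs only $\sqrt L$.

\begin{notation}
For $D\in M_N(\CC)$ and a word $z$ with coefficients $D_i$, put
\[
\nu(D)=\min\big(\|D\|,\ 2\|D\|_2+L^{-1/2}\|D\|\big),\qquad
W(z)=\prod_i\nu(D_i).
\]
Then $\|D\|_2\le\nu(D)\le\|D\|\le\sqrt L\,\nu(D)$, and $W(z)=W(x)W(y)$ at
every place $z=xy$. Call $D$ \emph{thin} if $\|D\|_2<\|D\|/2$. If $D$ is thin
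then $\|D\|_2\le\nu(D)/2$, and otherwise $\nu(D)=\|D\|$. In the notation of
Section \ref{sec:red}, put
\[
\nu_i=\nu(a_i)\nu(b_i),\qquad r_i=|t_i|/\nu_i\le1,\qquad
R_i=r_0\cdots r_{i-1}.
\]
\end{notation}

\begin{lemma}\label{lem:cost}
In \eqref{eq:red} we have
$\sum_i|t_0\cdots t_{i-1}|\,W(z_i)\le15\sqrt L\,W(f)W(g)$. For the cyclic
reduction of $f$, the same sum is at most $15\sqrt L\,W(f)$.
\end{lemma}

\begin{proof}
We must bound $\sum_iR_i\,\nu(c_i)/\nu_i$. We always have
$\|c_i\|_2\le\|a_i\|\|b_i\|_2\le\sqrt L\,\nu_i$ and $\|c_i\|\le2L\nu_i$, so
$\nu(c_i)/\nu_i\le4\sqrt L$. Let $i<p$. If $a_i$ or $b_i$ is thin, then
$r_i\le1/2$. If neither is thin, then $\|c_i\|_2^2\le(1-r_i^2)\nu_i^2$ and
$\|c_i\|\le2\nu_i$, so
\[
\nu(c_i)/\nu_i\le2\sqrt{2(1-r_i)}+2L^{-1/2}\le2\sqrt L\,(1-r_i)+3L^{-1/2}.
\]
In both cases $\nu(c_i)/\nu_i\le8\sqrt L\,(1-r_i)+3L^{-1/2}$. Since
$\sum_iR_i(1-r_i)\le1$ and $p\le L$, the total is at most $(8+3+4)\sqrt L$.
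\end{proof}

We also need a version for the $2$-norm. Define $Q(f,g)\ge0$ by
\[
Q(f,g)^2\,W(f)^2W(g)^2=\sum_i|t_0\cdots t_{i-1}|^2\|z_i\|_2^2=\|fg\|_2^2 .
\]
Define $Q(f)$ by equating $Q(f)^2W(f)^2$ to the same sum for the cyclic
reduction.

\begin{lemma}\label{lem:Q}
We have $\sum Q(f,g)^2\le CL$ if $f$ is fixed and $g$ runs over the suffixes
of a reduced word or the rotations of a loop. The same holds if $g$ is fixed
and $f$ runs over prefixes or rotations. Finally, $\sum Q(f)^2\le CL$ if $f$
runs over the prefixes, or the suffixes, of a reduced word.
\end{lemma}

\begin{proof}
Call $i$ a collision if $a_i$ and $b_i$ are both thin. The $i$-th term of
$Q^2$ is at most $R_i^2\|c_i\|_2^2/\nu_i^2$. If $i$ is not a collision, this
is at most $R_p^2$ for $i=p$ and at most $R_i^2(1-r_i^2)$ for $i<p$. (If
exactly one of $a_i,b_i$ is thin, use $\|c_i\|_2\le\nu_i/2$ and $r_i\le1/2$.)
These terms sum to at most $1$. At a collision
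$\|c_i\|_2\le\sqrt L\,\nu_i/2$, and every other thin coefficient contributes a
factor at most $1/4$, either through $R_i^2$ or through $\|z_i\|_2^2$. So if
there are $\theta$ thin coefficients and $\gamma$ collisions, then
\[
Q^2\le1+4L\cdot4^{-\theta}\gamma .
\]

Each sum has $O(L)$ terms, so it suffices to show $\sum4^{-\theta}\gamma\le C$.
A given pair of thin coefficients collides for only boundedly many places. Let
$\theta_f$ be the number of thin coefficients of $f$. A suffix containing the
$j$-th thin coefficient from the right contains at least $j$ thin
coefficients. For suffixes $g$ the sum is therefore at most
$C\theta_f4^{-\theta_f}\sum_j4^{-j}$. For rotations it is at most
$C\theta_f\theta_g4^{-\theta_f-\theta_g}$. For $Q(f)$ it is at most
$C\sum_jj4^{-j}$. The remaining cases are symmetric.
\end{proof}

The next lemma controls the terms of \eqref{eq:SD} that involve $\ff$.

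\begin{lemma}\label{lem:phi}
Let $w,v,v'$ be loops. With sums over the $u$-cuts for a fixed letter $u$,
\begin{gather}
\sum_{w=xy}|\ff(x,y)|\le CL^2\,W(w),\label{eq:a}\\
\sum_{w=xy}\Big(\frac{|\ff(x,v)|^2}{W(x)^2}+\frac{|\ff(y,v)|^2}{W(y)^2}\Big)
\le CL^2\,W(v)^2,\label{eq:b}\\
\sum_{\tilde v}|\ff(w\tilde v,v')|\le CL^2\,W(w)W(v)W(v').\label{eq:c}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:spoke}, two loops $z,z'$ satisfy
$|\ff(z,z')|\le L\|z\|_2\|z'\|_2$, and $\ff(z,z')=0$ if their lengths differ.
Cyclic reduction and Cauchy--Schwarz give $|\ff(x,y)|\le L\,Q(x)Q(y)W(w)$. Now
\eqref{eq:a} follows from Lemma \ref{lem:Q}.

For \eqref{eq:b}, apply \eqref{eq:cov} with $v$ as the loop. Then $\ff(x,v)$
is a sum of at most $L$ terms $\pm\tau(gfv)$, where $x=fg$ and $f$ is a prefix
of $w$. Fix $f$ and let $x$ vary. The words $g$ are reduced, each length
occurs at most twice, and $\|g\|_2\le W(g)$. By Bessel's inequality,
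$\sum_x|\tau(gfv)|^2/W(g)^2\le2\|fv\|_2^2$. Hence
\[
\sum_x\frac{|\ff(x,v)|^2}{W(x)^2}\le2L\,W(v)^2\sum_fQ(f,v)^2\le CL^2W(v)^2 .
\]
The estimate for $y$ is symmetric.

For \eqref{eq:c}, apply \eqref{eq:cov} with $v'$ as the loop. We get a double
sum, over the cut defining $\tilde v$ and a second cut in $w\tilde v$. Divide
by $W(w)W(v)W(v')$. If the second cut is $w=fg$, the term
$|\tau(v'g\,\tilde vf)|$ contributes at most $Q(v',g)\,Q(\tilde v,f)$. If it
is $\tilde v=fg$, the term $|\tau(v'g\,wf)|$ contributes at most
$Q(v',g)\,Q(w,f)$. In both cases, for a fixed first cut, $g$ runs over
suffixes of a fixed word. For a fixed second cut, $\tilde v$ runs over
rotations in the first case, and $f$ runs over suffixes of a fixed rotation of
$v$ in the second case. By Lemma \ref{lem:Q}, the square of each factor has
double sum at most $CL^2$. Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proposition}\label{prop:coef}
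For loops $w_1,\dots,w_k$ of total length at most $L$ and for $h\ge1$,
\[
|\kappa^{(h)}(w_1,\dots,w_k)|\le(k-1)!\,(CL^2)^h\prod_iW(w_i).
\]
\end{proposition}

\begin{proof}
For $h\ge1$ let $a(k,h)$ be the supremum of
$|\kappa^{(h)}(w_1,\dots,w_k)|/(L^{2h}\prod_iW(w_i))$ over such tuples, and
put $a(k,0)=\delta_{k2}$. We verify \eqref{eq:num}. Apply \eqref{eq:SD} with a
shortest loop as $w$, so that $w$ has at most $L/k$ cuts. By Lemma
\ref{lem:cost}, expressing $X(x)$ or $X(y)$ through loops costs a factor
$15\sqrt L$ in weight, and doing so for $X(w\tilde v)$ costs $225L$. We omit
the common factor $\prod_iW(w_i)$.

The split terms sum to at most $CL^{2h+2}a(k+1,h)/k$, and the merge terms to
at most $CL^{2h+2}a(k-1,h)$. For $h\ge1$ this follows by counting cuts. For
$h=0$ it follows from \eqref{eq:a} and \eqref{eq:c}.

Fix $I_1,I_2,h_1,h_2$, where $I_1$ has $p$ entries. The corresponding product
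terms sum to at most $CL^{2h+2}a(p+1,h_1)a(k-p,h_2)$. For $h_1,h_2\ge1$ this
again follows by counting cuts. For $h_1=h_2=0$ it follows from \eqref{eq:b}
and Cauchy--Schwarz. For $h_1=0<h_2$, inequality \eqref{eq:b} gives
$\sum|\ff(x,v)|/W(x)\le CL^{3/2}W(v)$, and reducing $y$ costs $15\sqrt L$. The
case $h_2=0<h_1$ is symmetric. Lemma \ref{lem:num} now applies.
\end{proof}

We now let the coefficients be random. A word $\ell_1D_1\cdots\ell_nD_n$ with
$n\ge1$ and random coefficients is \emph{centered} if $\EE\tr D_i=0$ whenever
$\ell_{i+1}=\ell_i^{-1}$, with indices modulo $n$. For two such words let
$\Phi(w,v)$ be the right side of \eqref{eq:spoke} with each $\tr$ replaced by
$\EE\tr$. This is the covariance prescribed by second order freeness.

\begin{theorem}\label{thm:free}
Let $\cD$ be a family of $N\times N$ random matrices of norm at most $1$ which
contains $1$ and is independent of $U_1,\dots,U_r$. Suppose that
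\begin{equation}\label{eq:hyp}
\|\Tr(DE)-\EE\Tr(DE)\|_{L^p}\le K_p\qquad(D,E\in\cD,\ p\ge1).
\end{equation}
Let $w_1,\dots,w_k$ be centered words with coefficients in $\cD$ and total
length $L\le c\sqrt N$. Then
\[
\big|\kk(\Tr w_1,\dots,\Tr w_k)-\delta_{k2}\,\Phi(w_1,w_2)\big|
\le K\,\frac{L^2}N,
\]
where $K$ depends only on $k$ and the constants $K_p$. The same bound, with no
main term, holds if some but not all of the arguments are replaced by
variables $\Tr D$ with $D\in\cD$.
\end{theorem}

\begin{proof}
We write $Y=O_*(\eta)$ if $\|Y\|_{L^p}/\eta$ is bounded, for every $p$, in
terms of $p$, $k$ and the constants in \eqref{eq:hyp}. We first show that the
assertion holds for the cumulants conditioned on $\cD$, with error
$O_*(L^2/N)$.

Call an index $i$ of a word a \emph{turn} if $\ell_{i+1}=\ell_i^{-1}$. Let
$\sigma$ be the sum of $|\tr D_i|$ over the turns of all the words. Then
$\sigma=O_*(L/N)$, so the event $\sigma>L^{-1/2}$ has probability
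$O(N^{-p/4})$ for every $p$. The conditional cumulants and $\Phi$ are
$O(N^k)$, so this event is negligible. Assume from now on that
$\sigma\le L^{-1/2}$.

For a set $S$ of turns of $w$, let $w_S$ be obtained by replacing $D_i$ by $1$
for $i\in S$, and by $D_i-\tr D_i$ at the other turns. Then
\[
w=w^\circ+w',\qquad w^\circ=w_\emptyset,\qquad
w'=\sum_{S\ne\emptyset}\Big(\prod_{i\in S}\tr D_i\Big)w_S .
\]
The product of the norms of the coefficients of $w_S$ is at most
$e^\sigma\le e$. The word $w^\circ$ is a loop. For $S\ne\emptyset$, a rotation
of $w_S$ is a product of $|S|$ reduced words. It follows that $\tau(w_S)=0$
for $|S|\le1$, and so
\[
N|\tau(w)|\le CN\sigma^2=O_*(L^2/N).
\]
It also follows from Lemma \ref{lem:cost} that $X(w')=\sum_j\alpha_jX(z_j)$,
with loops $z_j$ no longer than $w$ and
\[
\sum_j|\alpha_j|W(z_j)\le e\big(e^{15\sqrt L\sigma}-1\big)\le C\sqrt L\,\sigma\le C.
\]
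By Proposition \ref{prop:coef}, the terms with $h\ge1$ in \eqref{eq:series}
therefore sum to at most $C_kL^2/N$.

It remains to compare $\ff(w,v)$ with $\Phi(w,v)$. By \eqref{eq:cov},
$|\ff(w^\circ,v')|$ and $|\ff(v^\circ,w')|$ are at most $CL\sigma$. By
\eqref{eq:spoke} and the last display, $|\ff(w',v')|\le CL^2\sigma^2$.
Finally, $\ff(w^\circ,v^\circ)$ and $\Phi(w,v)$ are sums of at most $L$
products of at most $L$ factors. All factors have modulus at most $1$, and
corresponding factors differ by $O_*(1/N)$. Hence
$\ff(w,v)=\Phi(w,v)+O_*(L^2/N)$.

We remove the conditioning by the law of total cumulance \cite{Bri},
\[
\kk(Y_1,\dots,Y_k)=\sum_\pi\kk\big(\kk((Y_i)_{i\in V}\mid\cD):V\in\pi\big),
\]
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. The partition with
one block gives the main term up to $O(L^2/N)$. The other terms do not change
when constants are subtracted from their arguments, so they are $O(L^2/N)$ by
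H\"older's inequality. An argument $\Tr D$ contributes only as a singleton
block, and $\Tr D-\EE\Tr D=O_*(1)$. This gives the last assertion.
\end{proof}

\begin{remark}
Suppose that matrices $A_1,\dots,A_s$ and their adjoints have a second order
limit distribution in the sense of \cite{MSS}. Then \eqref{eq:hyp} holds,
uniformly in $N$, for any finite set of polynomials in them and for the
centered versions of these polynomials. Thus Theorem \ref{thm:free} extends
the main theorem of \cite{MSS}, for bounded ensembles, from fixed words to
words of length $o(\sqrt N)$. The norm bound is not assumed in \cite{MSS}.
Some normalization is needed here, because rescaling the coefficients changes a
trace by a factor exponential in $L$.
\end{remark}

\section{Long words in independent unitary matrices}

From now on all arguments of $\kappa^{(h)}$ are elements of $\FF$. Only their
conjugacy classes matter, and $\kappa^{(h)}$ vanishes if one of them is $1$.
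When applying \eqref{eq:SD} we represent each argument by a cyclically reduced
word. For a tuple $I$ put $|I|=\sum_{v\in I}|v|_c$.

\subsection{Sums along geodesics}
A \emph{segment} of length at most $n$ is a set $\{gP':P'\text{ a prefix of }P\}$,
where $g,P\in\FF$ and $|P|\le n$. Left translates of segments are segments.
Inverting all arguments does not change $|\kappa^{(h)}|$. A bound for sums
over segments therefore also applies to sums over the suffixes of a word.

\begin{proposition}\label{prop:seg}
Let $Z$ be a subset of a segment of length at most $n$, and let $I$ be a
$(k-1)$-tuple with $|z|_c+|I|\le n$ for all $z\in Z$. Then, for $h\ge0$,
\[
\sum_{z\in Z}|\kappa^{(h)}(z,I)|\le(k-1)!\,(Cn)^{h+1}.
\]
\end{proposition}

\begin{proof}
Let $a(k,h)$ be the supremum of $n^{-h-1}\sum_{z\in Z}|\kappa^{(h)}(z,I)|$ over
all such $n,Z,I$. We verify the hypotheses of Lemma \ref{lem:num}.

Divide the segment at its point closest to $1$. At the cost of a factor $2$,
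we may then assume that $Z=\{P_j:j\in J\}$, where $P_j=\ell_1\cdots\ell_j$ are
prefixes of one reduced word and $J$ is a set of positive integers of diameter
at most $n$. The core of $P_j$ occupies an interval $K_j$ of at most $n$
positions with midpoint $(j+1)/2$. So all $K_j$ lie in one interval $K$ of at
most $3n$ positions. If $i\in K_j$ and $\ell_i=u^{\pm1}$, the rotation of the
core at the corresponding $u$-cut is
\begin{equation}\label{eq:rot}
G_i^{-1}P_jG_i,\qquad\text{where }
G_i=\begin{cases}P_{i-1}&\text{if }\ell_i=u,\\ P_i&\text{if }\ell_i=u^{-1}.\end{cases}
\end{equation}
The element $G_i$ does not depend on $j$.

\emph{The case $h=0$.} Let $v$ be cyclically reduced. For each $i\in K$, at
most one $j$ satisfies $vG_i^{-1}P_jG_i=1$. By \eqref{eq:cov},
$\sum_j|\ff(v,P_j)|\le3n$. Hence $a(2,0)\le6$.

\emph{The step for $k\ge2$.} Apply \eqref{eq:SD} with a shortest member of $I$
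as $w$, so that $|w|\le n/(k-1)\le2n/k$, and sum absolute values over $j$. The
split terms give at most $(2n/k)\,a(k+1,h)n^{h+1}$.

In a product term only one factor contains $P_j$. We sum this factor over $j$
for a fixed cut. We then sum the other factor over the cuts, which is a sum
over prefixes or suffixes of $w$. If $I_1$ has $p$ entries, the result is at
most $a(p+1,h_1)a(k-p,h_2)n^{h+2}$.

There are at most $n$ merges with other members of $I$, and each gives at most
$a(k-1,h)n^{h+1}$. By \eqref{eq:rot}, merging with $P_j$ at position $i$
produces a conjugate of $(G_iwG_i^{-1})P_j$. For fixed $i$, and $j$ such that
$i\in K_j$, these elements lie on a translate of the segment and satisfy the
length condition. So each of the at most $3n$ positions gives the same bound.
This proves \eqref{eq:num} for $k\ge2$.

\emph{The step for $k=1$.} Here we group the $P_j$ so that the cores in each
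group share a letter. For $j\in J$, let $\lambda\le n$ be the power of $2$
with $\lambda\le|P_j|_c<2\lambda$, and choose a multiple $t$ of $\lambda$ in
$K_j$. Group the indices according to $(\lambda,t)$. For each $\lambda$ there
are at most $4n/\lambda$ groups. Put $n'=\min(4\lambda,n)$. Each group has
diameter at most $n'$, and its cores cover at most $3n'$ positions.

Within a group, apply \eqref{eq:SD} to the rotation $P_{t-1}^{-1}P_jP_{t-1}$,
which starts with $u=\ell_t$. At a cut in position $i>t$, the piece
$x=P_{t-1}^{-1}G_i$ does not depend on $j$, and $y$ is conjugate to
$P_{t-1}G_i^{-1}P_j$. At a cut in position $i<t$, the piece
$y=G_i^{-1}P_{t-1}$ does not depend on $j$, and $x$ is conjugate to
$G_iP_{t-1}^{-1}P_j$. So for fixed $i$ the sum over $j$ is a sum along a
segment of length at most $n'$. As $i$ varies, the fixed pieces are prefixes
of one word or suffixes of another, of length at most $n'$. Summing first over
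$j$ and then over $i$, we bound the contribution of the group by
\[
C(n')^{h+2}\Big(a(2,h)+\sum_{h_1+h_2=h}a(1,h_1)a(1,h_2)\Big).
\]
Since $\sum_\lambda(4n/\lambda)(n')^{h+2}\le64\,n^{h+1}\sum_\lambda\lambda
\le128\,n^{h+2}$, this proves \eqref{eq:num} for $k=1$.
\end{proof}

\subsection{Individual words}
For a single tuple we now replace one factor $n$ in Proposition \ref{prop:seg}
by an exponent. Given $w_1,\dots,w_k\in\FF\setminus\{1\}$, let $d_*$ be the
second largest entry of the list $d(w_1),\dots,d(w_k)$, with $d_*=1$ if $k=1$.

\begin{proposition}\label{prop:point}
If $\sum_i|w_i|_c\le L$, then for $h\ge0$
\[
|\kappa^{(h)}(w_1,\dots,w_k)|\le C^{h+1}(h+3)^k\,d_*\,L^h .
\]
\end{proposition}

We shall apply \eqref{eq:SD} to the word of largest exponent. A power can
split into two powers, so the induction runs over sums in which a power is
divided into several parts in all possible ways. As we can no longer choose
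the shortest word, we use a weight on lengths to keep the constants
exponential in $h$.

\begin{proof}
\emph{Step 1: weights.} Fix an integer $H\ge2$. For $s,t\ge0$ put
\begin{gather*}
\xi(s)=1+\frac H{(1+Hs/L)^2},\qquad \omega(s)=e^{3Hs/L}\xi(s),\\
\rho(s,t)=\frac{\omega(s)\omega(t)}{\omega(s+t)},\qquad B(s)=16Le^{s/L}.
\end{gather*}
The function $\xi$ is decreasing and $e^{2Hs/L}\xi(s)$ is increasing. Hence
\begin{equation}\label{eq:w1}
\omega(s)\ge H,\qquad
e^{Ht/L}\omega(s)\le\omega(s+t)\le e^{3Ht/L}\omega(s)\le\omega(s)\omega(t).
\end{equation}
For $s\le L$ we also have
\begin{equation}\label{eq:w2}
\sum_{m=1}^L\xi(m)\le2L,\qquad s\,\xi(s)\le2L,\qquad
\rho(s,t)\le4\,\xi(\min(s,t)).
\end{equation}
Therefore, for integers $\lambda\le L$ and for $s+t\le L$,
\begin{equation}\label{eq:w3}
\sum_{m=1}^{\lambda-1}\rho(m,\lambda-m)\le16L,\qquad
\min(s,t)\,\rho(s,t)\le8L .
\end{equation}
No constant below depends on $H$.

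\emph{Step 2: the quantity to be bounded.} For a tuple $I$ put
\[
\Delta(I)=1+\sum_{v\in I}d(v),\qquad \omega(I)=\prod_{v\in I}\omega(|v|_c).
\]
Let $b\ne1$ be cyclically reduced with $d(b)=1$. Let $n\ge q\ge1$ and
$\lambda=n|b|$, and suppose that $\lambda+|I|\le L$. Put
\[
S_h(n,q,I)=\sum_{\substack{j_1+\dots+j_q=n\\ j_i\ge1}}
|\kappa^{(h)}(b^{j_1},\dots,b^{j_q},I)|.
\]
Let $A_h$ be the least constant such that, for all such data,
\begin{equation}\label{eq:A}
S_h(n,q,I)\le A_hL^h\,\Delta(I)\,\omega(I)\,\omega(\lambda)B(\lambda)^{q-1}.
\end{equation}
We have $A_0\le1$, because $\ff(b^{j_1},b^{j_2})=0$ and $|\ff(b^n,v)|\le d(v)$.

We record two consequences of \eqref{eq:A}, valid for any $z\in\FF$ as long as
the total length is at most $L$. The case $q=1$ gives
\begin{equation}\label{eq:one}
|\kappa^{(h)}(z,I)|\le A_hL^h\Delta(I)\,\omega(I)\,\omega(|z|_c).
\end{equation}
Moreover,
\begin{multline}\label{eq:min}
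S_h(n,q,(z,I))\le A_hL^h\big(\Delta(I)+\min(d(z),\lambda)\big)\\
\times\omega(I)\,\omega(|z|_c)\,\omega(\lambda)B(\lambda)^{q-1}.
\end{multline}
With $d(z)$ in place of the minimum, this is \eqref{eq:A}. To get $\lambda$,
apply \eqref{eq:one} to each term, with the powers of $b$ included in the
tuple, and use $\sum\prod_i\omega(j_i|b|)\le(16L)^{q-1}\omega(\lambda)$, which
follows from \eqref{eq:w3}.

We claim that
\begin{equation}\label{eq:claim}
A_{h+1}\le\sum_{h_1+h_2=h}C^{h_2+1}A_{h_1}\qquad\text{if }h+3\le H.
\end{equation}
Fix data as above, with $k$ arguments in all. We may assume that $1\notin I$
and, by \eqref{eq:van}, that $k\le H$. Write $\Delta=\Delta(I)\le L$,
$B=B(\lambda)$, and
\[
T=L^{h+1}\Delta\,\omega(I)\,\omega(\lambda)B^{q-1}.
\]
Note that $L\le B\le CL$. In every term of $S_{h+1}(n,q,I)$, apply
\eqref{eq:SD} with $w=b^{j_1}$. Call a cut $w=xy$ \emph{aligned} if $x$ and
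$y$ are powers of $b$. At any other cut, $x=b^ib'$ and $y=b''b^{i'}$, where
$b=b'b''$ and neither $b'$ nor $b''$ commutes with $b$. By Lemma
\ref{lem:pow}(1), for each factorization $b=b'b''$ at most two such $x$, and
at most two such $y$, are proper powers. In each term below, $\lambda'$
denotes the total length of the powers $b^{j_i}$ that remain unchanged in the
cumulant being estimated.

\emph{Step 3: split terms.} The aligned cuts give
$S_h(n,q+1,I)\le CA_hT$. Consider the other cuts.

If $q=1$, apply \eqref{eq:one}, taking for $z$ whichever of $x,y$ has the
larger exponent. To get the bound $CA_hT$ it suffices to show
\[
\sum\min(d(x),d(y))\,\rho(|x|,|y|)\le CL .
\]
For positive cuts this follows from Lemma \ref{lem:pow}(2) and \eqref{eq:w3}.
For negative cuts the sum is at most
$4\sum\big(d(x)\xi(|x|)+d(y)\xi(|y|)\big)$. This is at most $CL$ by Lemma
\ref{lem:pow}(3), partial summation and \eqref{eq:w2}.

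If $q\ge2$, fix $x,y$ and sum over $j_2,\dots,j_q$ using \eqref{eq:min}, with
the same choice of $z$. The smaller exponent is at most both $|x|$ and $|y|$,
so the result is at most $A_hL^h\omega(I)B^{q-2}$ times
\[
\big(\Delta+2\min(d(x),\lambda-|x|)+2\min(d(y),\lambda-|y|)\big)\,
\omega(|x|)\omega(|y|)\omega(\lambda').
\]
We need the sum of this over $x,y$ to be at most $C\Delta L^2\omega(\lambda)$.
By \eqref{eq:w3},
$\sum\omega(|x|)\omega(|y|)\omega(\lambda')\le(16L)^2\omega(\lambda)$, so only
the minima coming from proper powers remain. By \eqref{eq:w2} and
\eqref{eq:w3},
\[
\min(d(x),\lambda-|x|)\,\omega(|x|)\omega(|y|)\omega(\lambda')
\le32L\big(\xi(|y|)+\xi(\lambda')\big)\omega(\lambda).
\]
Among the terms in which $x$ is a proper power, each value of $|y|$ occurs at
most twice. Each value of $\lambda'$ is a positive multiple of $|b|$ and
occurs at most $2|b|$ times. Since $\xi$ is decreasing,
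$\sum(\xi(|y|)+\xi(\lambda'))\le8L$ over these terms. Proper powers $y$ are
treated in the same way. So the split terms sum to at most $CA_hT$.

\emph{Step 4: product terms.} Fix $h_1,h_2$ and the set of $p$ arguments which
accompany $y$. Suppose that $q_2$ of these are among $b^{j_2},\dots,b^{j_q}$,
and put $q_1=q-1-q_2$. Fix for the moment $y$ and these $q_2$ exponents. Let
$J$ be their sum and put $\lambda_1=\lambda-|y|-J|b|$. The sum of the modulus
of the factor containing $x$, over the remaining variables, is at most
\begin{equation}\label{eq:first}
CA_{h_1}L^{h_1}\Delta\,\omega(I')\,\omega(\lambda_1)B^{q_1},
\end{equation}
where $I'$ consists of the members of $I$ which accompany $x$. Indeed, if $y$
is a power of $b$, this is \eqref{eq:A} with $q_1+1$ parts. If $y$ is not a
power of $b$ and $q_1=0$, then $x$ is determined and this is \eqref{eq:one}.
Otherwise use \eqref{eq:min} with $z=x$ and sum over $x$ by \eqref{eq:w3},
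recalling that at most two of these $x$ are proper powers.

By \eqref{eq:w1}, we have $\omega(\lambda_1)\le e^{-HJ/L}\omega(\lambda)$ and
$\omega(I')\le H^{q_2-p}\omega(I)$. After these substitutions,
\eqref{eq:first} no longer depends on $y$. The words $y$ are suffixes of
$b^n$, so by Proposition \ref{prop:seg} the modulus of the other factor sums
over $y$ to at most $p!\,(CL)^{h_2+1}$. Next, $e^{-HJ/L}$ sums over the $q_2$
exponents to at most $(L/H)^{q_2}$. Altogether we get at most
$C^{h_2+1}A_{h_1}T\,p!\,H^{-p}$. There are $\binom{k-1}p\le H^p/p!$ sets of
$p$ arguments, and $p\le h_2+1$ by \eqref{eq:van}. So the product terms sum to
at most $\sum_{h_1+h_2=h}C^{h_2+1}A_{h_1}T$.

\emph{Step 5: merges with $v\in I$.} There are at most $L$ cuts in all. If
$q=1$, each gives at most $A_hT/L$ by \eqref{eq:one} and \eqref{eq:w1}. Let
$q\ge2$, fix the cut, and put $z=b^{j_1}\tilde v$. By \eqref{eq:w1},
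\[
\omega(|z|_c)\,\omega(\lambda')\le\omega(|v|_c)\,\omega(\lambda)\,\xi(\lambda').
\]
By \eqref{eq:min}, the cut thus contributes at most
$A_hL^h\omega(I)\omega(\lambda)B^{q-2}$ times
\[
\sum_{j_1}\big(\Delta+\min(d(z),\lambda')\big)\,\xi(\lambda').
\]
If $\tilde v$ does not commute with $b$, this sum is at most $C\Delta L$ by
Lemma \ref{lem:pow}(1) and \eqref{eq:w2}. If it does, the sum is at most
$CL^2$. In the latter case $\tilde v=b^{\pm d(v)}$, which happens for at most
$d(v)$ cuts of $v$, hence for at most $\Delta$ cuts in all. The total is at
most $CA_hT$.

\emph{Step 6: merges with another power of $b$.} By symmetry, these give $q-1$
times the contribution of $v=b^{j_2}$. There are $j_2$ cuts with $\tilde v=v$,
and they produce $b^{j_1+j_2}$. For a given value of $j=j_1+j_2$ there are at
most $j^2$ such terms. Using the symmetry of the $q-1$ resulting exponents,
whose squares sum to at most $n^2$, we bound their total by
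$n^2S_h(n,q-1,I)\le A_hT$.

At the other cuts, $\tilde v$ does not commute with $b$. If $q=2$, there are
at most $L^2$ terms, and \eqref{eq:one} bounds their sum by $A_hT$. Let
$q\ge3$. Fix $j_2$ and one of the at most $s=j_2|b|$ cuts, and put
$z=b^{j_1}\tilde v$. Then $d(z)\le\lambda-\lambda'$ and
$B(\lambda')\le Be^{-s/L}$. By \eqref{eq:min}, Lemma \ref{lem:pow}(1) and
\eqref{eq:w3}, the sum over $j_1,j_3,\dots,j_q$ is at most
\[
CA_hL^{h+1}\Delta\,\omega(I)\,\omega(\lambda)B^{q-3}e^{-(q-3)s/L}.
\]
Now $(q-1)se^{-(q-3)s/L}\le3L$, and $j_2$ takes at most $L$ values. The total
is again at most $CA_hT$. This proves \eqref{eq:claim}.

\emph{Step 7: conclusion.} By \eqref{eq:claim} and induction,
$A_h\le(2C)^h$ for $h\le H-2$. Given $h$, take $H=h+2$ and apply
\eqref{eq:one} with a word of largest exponent as $z$. We have
$\Delta(I)\le kd_*$ and $\prod_i\omega(|w_i|_c)\le e^{3H}(H+1)^k$. Since we may
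assume $k\le h+2$, the proposition follows.
\end{proof}

Put $e(1)=1$, $e(2)=2$, and $e(k)=k-2$ for $k\ge3$. By \eqref{eq:van}, no $h$
with $0<h<e(k)$ contributes to \eqref{eq:series}. Summing the series with
Proposition \ref{prop:point} gives the following result.

\begin{theorem}\label{thm:group}
Let $w_1,\dots,w_k\in\FF\setminus\{1\}$ and $L=\sum_i|w_i|_c\le cN$. Then
\[
\big|\kk(\Tr w_1,\dots,\Tr w_k)-\delta_{k2}\,\ff(w_1,w_2)\big|
\le C_k\,d_*\Big(\frac LN\Big)^{e(k)}.
\]
In particular, uniformly over all $w\ne1$ with $|w|_c\le cN/2$,
\[
\EE\Tr w=O\Big(\frac{|w|_c}N\Big),\qquad
\EE|\Tr w|^2=d(w)\Big(1+O\Big(\frac{|w|_c^2}{N^2}\Big)\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:DS}
Fix $s$. For each $N$ let $w_1,\dots,w_s\in\FF\setminus\{1\}$ be such that
$w_i$ is not conjugate to $w_j^{\pm1}$ for $i\ne j$. If
$\max_i|w_i|_c=o(N)$, then the variables $\Tr w_i/\sqrt{d(w_i)}$ converge
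jointly, in distribution and in moments, to independent standard complex
Gaussian variables.
\end{corollary}

\begin{proof}
We have $\overline{\Tr w}=\Tr w^{-1}$. For any tuple of words, $d_*$ is at
most the product of the square roots of their exponents. By Theorem
\ref{thm:group}, all joint cumulants of the normalized traces and their
conjugates converge to those of the Gaussian family.
\end{proof}

\begin{corollary}
Fix $w\in\FF\setminus\{1\}$ and $\theta\in\mathbb R$. Let
$e^{i\theta_1},\dots,e^{i\theta_N}$ be the eigenvalues of $w(U_1,\dots,U_r)$.
Let $f(x)=\int\hat f(s)e^{isx}ds$ be real, with $\hat f$ smooth and compactly
supported. If $M\to\infty$ and $M=o(N)$, then
\[
\sum_{a=1}^N\sum_{m\in\mathbb Z}f\big(M(\theta_a-\theta+2\pi m)\big)
-\frac NM\hat f(0)
\]
converges in distribution to a centered Gaussian variable with variance
$d(w)\int|s||\hat f(s)|^2ds$.
\end{corollary}

\begin{proof}
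We may assume that $w$ is cyclically reduced. By Poisson summation, the
variable equals $M^{-1}\sum_j\hat f(j/M)e^{-ij\theta}X(w^j)$. The $O(M)$
powers which occur lie on a segment of length $O(M)$. In the $k$-th cumulant,
sum over one index by Proposition \ref{prop:seg} and over the others
trivially. The terms with $h\ge1$ give $O((M/N)^{e(k)})$. The term $h=0$
occurs only for $k=2$, and is the Riemann sum
$d(w)M^{-2}\sum_j|j||\hat f(j/M)|^2$.
\end{proof}

\section{Failure for longer words}

We finish by showing that neither range can be enlarged. Write $U=U_1$,
$V=U_2$ and $p_n=\Tr U^n$. We use the exact moments from \cite{DS,DE}:
$\EE|p_n|^2=n$ for $1\le n\le N$, while $\EE|p_n|^4=2n^2$ and
$\EE\,p_{2n}\bar p_n^{\,2}=0$ for $2n\le N$.

\begin{proposition}
1) Let $N$ be even, and let $A$ be a constant self-adjoint unitary matrix with
$\Tr A=0$. For $1\le n\le N/2$,
\[
\kk\big(\Tr(U^nAU^nA),\Tr U^{-n},\Tr U^{-n}\big)=\frac{2n^2N}{N^2-1}.
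\]
2) For $1\le m,n\le N$,
\[
\EE\Tr(U^nVU^{-n}V^{-1})=\frac nN,\qquad
\kk\big(\Tr(U^mV^n),\Tr U^{-m},\Tr V^{-n}\big)=\frac{mn}N .
\]
\end{proposition}

\begin{proof}
The arguments of both third cumulants have mean zero, so these cumulants are
moments. By the Weingarten formula of order two, the conditional expectation
of $\Tr(U^nAU^nA)$ given the spectrum of $U$ is $(Np_n^2-p_{2n})/(N^2-1)$.
This gives 1). For constant $D,E$ we have
$\EE\Tr(DVEV^{-1})=\Tr D\,\Tr E/N$. Conditioning on $U$ gives the first
formula in 2), and conditioning on the spectra of $U$ and $V$ gives the
second.
\end{proof}

Take $n=\lfloor\delta\sqrt N\rfloor$ in 1). The third cumulant tends to
$2\delta^2$, whereas second order freeness requires the limit $0$. So the
range $o(\sqrt N)$ and the rate $L^2/N$ in Theorem \ref{thm:free} are optimal,
even for one Haar unitary and one constant matrix.

The commutator in 2) is not a proper power. For $n=\lfloor\delta N\rfloor$
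with small $\delta>0$, its trace has mean tending to $\delta$, and it has
bounded second moment by Theorem \ref{thm:group}. It therefore cannot converge
to a centered variable, and the range $o(N)$ in Corollary \ref{cor:DS} is
optimal. The last formula shows that the factor $d_*$ in Theorem
\ref{thm:group} is also needed: there $d_*=\min(m,n)$, and $mn/N$ is of order
$d_*L/N$.

\end{document}
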